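\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{tikz-cd}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\gr}{\operatorname{grade}}
\newcommand{\pdim}{\operatorname{pdim}}
\newcommand{\idim}{\operatorname{idim}}
\newcommand{\domdim}{\operatorname{domdim}}
\newcommand{\op}{\mathrm{op}}

\begin{document}

\title[Simple modules of odd grade]{Simple modules of odd grade over\\ Auslander-Gorenstein monomial algebras}
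\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a simple module of odd grade over an Auslander-Gorenstein Nakayama algebra is regular, as predicted by a conjecture of Kl\'asz, Kleinau and Marczinzik.
More strongly, for every simple module $S$ over such an algebra $A$ and every odd $m$, the module $\Ext^m_A(S,A)$ is simple if $S$ has projective dimension $m$, and is zero otherwise.
We also determine exactly which simple modules of odd grade are regular over an arbitrary Auslander-Gorenstein monomial algebra.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}
Let $R$ be a commutative Gorenstein local ring with residue field $k$. By a theorem of Bass \cite{B}, the module $\Ext^i_R(k,R)$ is non-zero for exactly one $i$, and for this $i$ it is simple.
For a finite dimensional algebra $A$, the Gorenstein property is commonly replaced by a condition on the minimal injective coresolution
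\begin{equation}\label{coresolution}
0\to A\to I^0\to I^1\to\cdots.
\end{equation}
One calls $A$ \emph{$n$-Gorenstein} if $\pdim I^i\le i$ for $0\le i<n$, and \emph{Auslander-Gorenstein} if this holds for every $n$ and $A$ has finite injective dimension on both sides \cite{FGR,AR}.
Only a part of Bass' theorem survives for these algebras. If $S$ is a simple module and
\[g=\gr S:=\inf\{i\ge0\mid\Ext^i_A(S,A)\ne0\},\]
then $\Ext^g_A(S,A)$ has a simple socle, which gives the grade bijection of Iyama \cite{I}. However, $\Ext^g_A(S,A)$ need not be simple, and $\Ext^i_A(S,A)$ need not vanish for $i>g$.

\medskip
A simple module $S$ of grade $g$ is called \emph{perfect} if $\pdim S=g$, and \emph{$g$-regular} if, in addition, $\Ext^g_A(S,A)$ is simple.
Regular simple modules are the ones that behave as in Bass' theorem.
The $2$-regular ones control the exact structures on the category of projective modules \cite{E}, and over Nakayama algebras they were classified in terms of Dyck paths in \cite{MRS}.
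A slightly weaker condition on simple modules characterises the dominant Auslander-Gorenstein algebras of Chan, Iyama and Marczinzik \cite{CIM}.

Recent work has shown that the Auslander condition for monomial algebras is sensitive to parity.
Kl\'asz \cite{K} classified the $2$-Gorenstein monomial algebras and proved that a $2n$-Gorenstein monomial algebra is $(2n+1)$-Gorenstein for $n\ge1$.
Kl\'asz, Kleinau and Marczinzik \cite[Proposition 5.2]{KKM} proved that simple modules of odd grade over Auslander-Gorenstein Nakayama algebras are perfect.
They left open whether these modules are regular, and posed a conjecture which would imply that they are.
Our first result proves regularity. It also covers the simple modules of even grade, and describes all odd terms of \eqref{coresolution}.

\begin{theorem}[Theorem \ref{Nakayama}]\label{Nakayama intro}
Let $A$ be an Auslander-Gorenstein Nakayama algebra and $m\ge1$ an odd integer.
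\begin{enumerate}[\rm(1)]
\item For a simple module $S$, the module $\Ext^m_A(S,A)$ is simple if $\pdim S=m$, and is zero otherwise.
\item $I^m$ is the direct sum of the injective envelopes of the simple modules of projective dimension $m$, each taken once.
\item Every simple module of grade $m$ is $m$-regular.
\end{enumerate}
\end{theorem}

For general monomial algebras, part (3) can fail in grade one (Example \ref{gentle}). Our second result locates all the exceptions.

\begin{theorem}[Theorem \ref{monomial}]\label{monomial intro}
Let $A$ be an Auslander-Gorenstein monomial algebra, and let $S$ be a simple module of odd grade $g$.
\begin{enumerate}[\rm(1)]
\item If $g\ge3$, then $S$ is $g$-regular.
\item If $g=1$, then $S$ is $1$-regular if and only if exactly one arrow starts at the vertex of $S$.
\end{enumerate}
\end{theorem}

The main step is Theorem \ref{odd degree}, which concerns a single odd degree $m\ge3$. It assumes only that $A$ is $m$-Gorenstein, with no finiteness of injective dimension.
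Its proof compares two projective resolutions, that of $S$ and that of a composition factor of $\Ext^m_A(S,A)$.
The results of Section \ref{section: relations} allow us to lay both out along a single path of the quiver.
If the theorem failed, the two resolutions would interlace, and for odd $m$ this would place a vertex in the interior of an arrow.

In Section \ref{section: examples} we deduce that an Auslander-Gorenstein Nakayama algebra with no simple module of positive even grade is dominant Auslander-Gorenstein.
We also show by examples that Theorem \ref{monomial intro}(1) fails in even grade, without the Auslander condition, and for non-monomial algebras.

\section{Preliminaries}
Throughout, $K$ is an arbitrary field, algebras are finite dimensional over $K$, and modules are finitely generated.
An $A$-module is a right module, and left modules are regarded as $A^{\op}$-modules.
We use the theorem of Auslander that $A$ is $n$-Gorenstein if and only if $A^{\op}$ is $n$-Gorenstein \cite[Theorem 3.7]{FGR}.
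Apart from this symmetry, the Auslander condition enters only through the following standard consequence.

\begin{lemma}\label{factors}
Let $A$ be $n$-Gorenstein, $X$ an $A$-module and $1\le i\le n$. Then every composition factor of the $A^{\op}$-module $\Ext^i_A(X,A)$ has grade at least $i$.
\end{lemma}

\begin{proof}
Let $0\to A\to J^0\to J^1\to\cdots$ be a minimal injective coresolution of left modules. For $j<i$ we have $\pdim J^j\le j$, and so
\[\Hom_{A^{\op}}(\Ext^i_A(X,A),J^j)\simeq\Tor_i^A(X,J^j)=0.\]
As $J^j$ is injective, each composition factor $T$ of $\Ext^i_A(X,A)$ satisfies $\Hom_{A^{\op}}(T,J^j)=0$. By minimality, this means $\Ext^j_{A^{\op}}(T,A)=0$.
\end{proof}

From now on, unless stated otherwise, $A$ is a \emph{monomial algebra}, that is, the quotient of the path algebra of a finite quiver $Q$ by an admissible ideal generated by paths.
By a \emph{Nakayama algebra} we mean such an algebra in which at most one arrow starts and at most one arrow ends at each vertex.

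Paths are composed from left to right, and $s(p)$ and $t(p)$ are the source and the target of a path $p$.
A path is \emph{zero} if it vanishes in $A$. The non-zero paths form a basis of $A$.
A \emph{minimal relation} is a zero path all of whose proper subpaths are non-zero.
For a vertex $v$, we write $e_v$ for the trivial path, $S_v$ for the top of $P_v=e_vA$, and $I_v$ for the injective envelope of $S_v$. The top of the left module $Ae_v$ is denoted by $T_v$.
Thus $T_v$ is a composition factor of a left module $N$ if and only if $e_vN\ne0$.

We recall the usual description of syzygies over monomial algebras, see \cite{Z,CSZ}.
Let $p$ be a non-zero non-trivial path. Let $R(p)$ be the set of non-zero paths $q$ starting at $t(p)$ such that $pq=0$, while $pq'\ne0$ for each proper initial subpath $q'$ of $q$. The set $L(p)$ is defined dually.
The elements of these sets are non-trivial paths, and we have an exact sequence
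\begin{equation}\label{syzygy}
0\to\bigoplus_{q\in R(p)}qA\to e_{t(p)}A\xrightarrow{\ p\cdot\ }pA\to0.
\end{equation}
Evaluation at $p$ therefore identifies $\Hom_A(pA,A)$ with the left ideal
\[N(p):=\{x\in Ae_{t(p)}\mid xq=0\text{ for all }q\in R(p)\},\]
which contains $Ap$.

Now let $\mathcal R$ be a set of non-zero non-trivial paths starting at a vertex $v$, none of which is an initial subpath of another, and put $X=e_vA/\bigoplus_{q\in\mathcal R}qA$. Then we have an exact sequence of left modules
\begin{equation}\label{Ext1}
0\to\Hom_A(X,A)\to Ae_v\xrightarrow{\ x\mapsto(xq)_q\ }\bigoplus_{q\in\mathcal R}N(q)\to\Ext^1_A(X,A)\to0.
\end{equation}
We use two cases. If $\mathcal R=R(p)$ then $X\simeq pA$, and if $\mathcal R$ consists of the arrows starting at $v$ then $X=S_v$.

\begin{lemma}\label{two branches}
In the above setting, let $q,q'\in\mathcal R$ be distinct, and let $w$ be a path ending at $v$ with $wq\ne0$ and $wq'\ne0$. Then $T_{s(w)}$ is a composition factor of $\Ext^1_A(X,A)$.
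\end{lemma}

\begin{proof}
Let $\xi$ be the element of the direct sum in \eqref{Ext1} with component $wq$ at $q$ and zero elsewhere.
If $x\in Ae_v$ satisfies $xq=wq$, then $w$ has coefficient $1$ in $x$, and hence $xq'\ne0$.
So $\xi$ has non-zero image in $\Ext^1_A(X,A)$. The claim follows since $e_{s(w)}\xi=\xi$.
\end{proof}

\begin{lemma}\label{grade two}
Let $v$ be a vertex of $Q$.
\begin{enumerate}[\rm(1)]
\item If $\gr S_v\ge2$, then exactly one arrow $a$ starts at $v$. Moreover $R(a)\ne\emptyset$, and $wa\ne0$ for each non-zero path $w$ ending at $v$.
\item If $\gr T_v\ge2$, then exactly one arrow $c$ ends at $v$. Moreover $L(c)\ne\emptyset$, and $cw\ne0$ for each non-zero path $w$ starting at $v$.
\end{enumerate}
\end{lemma}

\begin{proof}
The two statements are dual, so we prove (1).
By \eqref{Ext1}, the map $Ae_v\to\bigoplus_aN(a)$ is bijective, where $a$ runs over the arrows starting at $v$.
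Since $Ae_v$ is indecomposable and each $N(a)$ is non-zero, there is exactly one such arrow.
Injectivity gives $wa\ne0$. Surjectivity gives $N(a)=Aa$, so that $e_{t(a)}\notin N(a)$ and $R(a)\ne\emptyset$.
\end{proof}

\section{Minimal relations of $2$-Gorenstein monomial algebras}\label{section: relations}

In this section $A$ is a $2$-Gorenstein monomial algebra, so every statement also holds in its dual form.
The quivers and relations of these algebras were determined by Kl\'asz \cite{K}, and Propositions \ref{one annihilator} and \ref{predecessor} are consequences of that classification. We give short direct proofs.

\subsection{Annihilators of paths}

\begin{proposition}\label{one annihilator}
For each non-zero non-trivial path $p$, the sets $R(p)$ and $L(p)$ have at most one element.
\end{proposition}

\begin{proof}
By duality it is enough to treat $R(p)$. Suppose that $q,q'\in R(p)$ are distinct.
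Let $w$ be the longest terminal subpath of $p$, possibly trivial, with $wq\ne0$ and $wq'\ne0$.
Then $w\ne p$, so $cw$ is a terminal subpath of $p$ for some arrow $c$. By the choice of $w$, one of $cwq$ and $cwq'$ is zero.

By Lemma \ref{two branches}, $T_{s(w)}$ is a composition factor of
\begin{equation}\label{Ext2}
\Ext^1_A(pA,A)\simeq\Ext^2_A(e_{s(p)}A/pA,A).
\end{equation}
Hence $\gr T_{s(w)}\ge2$ by Lemma \ref{factors}. Now Lemma \ref{grade two}(2) shows that $cwq$ and $cwq'$ are both non-zero, a contradiction.
\end{proof}

We write $r(p)$ and $l(p)$ for the unique elements of $R(p)$ and $L(p)$ when they exist. Thus, for a non-zero path $w$ ending at $s(p)$,
\begin{equation}\label{annihilate}
wp=0\iff l(p)\text{ exists and is a terminal subpath of }w.
\end{equation}
Note also that if a minimal relation is written as a product $pq$ of non-trivial paths, then $r(p)=q$ and $l(q)=p$. We put
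\[H(p):=N(p)/Ap.\]

\begin{lemma}\label{H}
Let $p=cw$ be a non-zero path, where $c$ is an arrow and $w$ may be trivial.
\begin{enumerate}[\rm(1)]
\item If $H(p)=0$, then $r(p)$ exists and $p\,r(p)$ is a minimal relation.
\item If $H(p)\ne0$, then $w\in N(p)$, and $T_{t(c)}$ is a composition factor of $H(p)$.
\item If $r(p)$ exists, then $\Omega(pA)\simeq r(p)A$ and $\Ext^1_A(pA,A)\simeq H(r(p))$. Otherwise $pA$ is projective.
\end{enumerate}
\end{lemma}

\begin{proof}
Note that $w\notin Ap$, since $w$ is a non-zero path shorter than $p$.

(1) We have $w\notin N(p)$, so $r(p)$ exists and $w\,r(p)\ne0$. Thus the zero path $p\,r(p)$ becomes non-zero on deleting its first arrow. By the definition of $r(p)$, it also becomes non-zero on deleting its last arrow.

(2) Suppose that $w\notin N(p)$. As in (1), the path $p\,r(p)$ is a minimal relation, so $l(r(p))=p$. Then $N(p)=Ap$ by \eqref{annihilate}, contrary to the assumption. Hence $w=e_{t(c)}w$ gives a non-zero element of $H(p)$.

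(3) This is immediate from \eqref{syzygy} and \eqref{Ext1}.
\end{proof}

\subsection{Linked paths}

\begin{definition}
A non-trivial path in $Q$, zero or not, is \emph{linked} if each of its subpaths of length two is a subpath of some minimal relation.
\end{definition}

\begin{proposition}\label{predecessor}
For each arrow $b$, there is at most one arrow $a$ such that $ab$ is linked.
Consequently, if two linked paths have the same last arrow, then one is a terminal subpath of the other.
\end{proposition}

\begin{proof}
Suppose that $uabw$ and $u'a'bw'$ are minimal relations, where $a\ne a'$ are arrows and $u,u',w,w'$ are possibly trivial paths. Then
\[l(bw)=ua,\qquad l(bw')=u'a',\qquad r(ua)=bw,\qquad r(u'a')=bw'.\]
If $l(b)$ existed, it would annihilate both $bw$ and $bw'$, and by \eqref{annihilate} its last arrow would be both $a$ and $a'$.
So $L(b)=\emptyset$, and Lemma \ref{grade two}(2) gives $\gr T_{t(b)}\le1$.

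By Lemma \ref{H}(3) we have $H(bw)\simeq\Ext^1_A(uaA,A)$. By \eqref{Ext2} and Lemma \ref{factors}, this module does not have $T_{t(b)}$ as a composition factor. Hence $H(bw)=0$ by Lemma \ref{H}(2).
By Lemma \ref{H}(1), the path $bw\,r(bw)$ is a minimal relation, and so $r(b)=w\,r(bw)$. The same argument gives $r(b)=w'\,r(bw')$.

Thus one of $w$ and $w'$ is an initial subpath of the other, say $w$ of $w'$.
Then $ua$ annihilates $bw'$, so $l(bw')=u'a'$ is a terminal subpath of $ua$. This contradicts $a\ne a'$.
The last assertion follows by comparing the two paths arrow by arrow from the end.
\end{proof}

\begin{lemma}\label{chains}
The following hold whenever the paths involved exist.
\begin{enumerate}[\rm(1)]
\item If $p_1$ is an arrow and $p_{i+1}=r(p_i)$ for $1\le i<n$, then $p_1p_2\cdots p_n$ is linked.
\item If $q_1$ is an arrow and $q_{i+1}=l(q_i)$ for $1\le i<n$, then $q_n\cdots q_2q_1$ is linked.
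\end{enumerate}
\end{lemma}

\begin{proof}
We prove (1), as (2) is dual.
The zero path $p_ip_{i+1}$ contains a minimal relation. By the definition of $r(p_i)$, this relation is a terminal subpath of $p_ip_{i+1}$. Since $p_{i+1}\ne0$, it is longer than $p_{i+1}$.
So it contains each subpath of length two of $p_ip_{i+1}$ whose second arrow lies in $p_{i+1}$.
As $p_1$ is a single arrow, this accounts for all subpaths of length two of $p_1\cdots p_n$.
\end{proof}

\section{Extensions of odd degree and regular simple modules}

\subsection{Degree at least three}
Since $\rad P_v=\bigoplus_{s(a)=v}aA$, we have
\begin{equation}\label{sum over arrows}
\Ext^m_A(S_v,A)\simeq\bigoplus_{s(a)=v}\Ext^{m-1}_A(aA,A)\quad\text{for }m\ge2.
\end{equation}
The following result determines the summands when $m$ is odd.

\begin{theorem}\label{odd degree}
Let $m\ge3$ be odd, $A$ an $m$-Gorenstein monomial algebra, and $a$ an arrow.
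If $\Ext^{m-1}_A(aA,A)\ne0$, then this $A^{\op}$-module is simple and $\pdim aA=m-1$.
\end{theorem}

\begin{proof}
Write $m=2k+1$. Since $A$ is $2$-Gorenstein, the results of Section \ref{section: relations} apply.

(i) Put $p_1:=a$ and $p_{i+1}:=r(p_i)$.
By the assumption and Lemma \ref{H}(3), the paths $p_1,\ldots,p_m$ exist, we have $\Omega^{i-1}(aA)\simeq p_iA$ for $1\le i\le m$, and
\[0\ne H(p_m)\simeq\Ext^{m-1}_A(aA,A)\simeq\Ext^m_A(e_{s(a)}A/aA,A).\]
Write $p_m=cw$ with an arrow $c$, and put $v:=t(c)$.
By Lemma \ref{H}(2), $T_v$ is a composition factor of $H(p_m)$. Hence
\begin{equation}\label{large grade}
\gr T_v\ge m
\end{equation}
by Lemma \ref{factors}. In particular, $c$ is the only arrow ending at $v$, by Lemma \ref{grade two}(2).

(ii) We now resolve the left module $T_v=Ae_v/Ac$. Put $q_1:=c$ and $q_{i+1}:=l(q_i)$, and let $H'$ be the analogue of $H$ for $A^{\op}$.
The duals of \eqref{Ext1} and Lemma \ref{H}(3) give
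\[\Ext^i_{A^{\op}}(T_v,A)\simeq H'(q_i)\]
for each $i\ge1$ such that $q_i$ exists. By \eqref{large grade}, these modules vanish for $i\le2k$.
Applying the dual of Lemma \ref{H}(1) repeatedly, we see that $q_{i+1}$ exists and $q_{i+1}q_i$ is a minimal relation for each $1\le i\le2k$.

(iii) By Lemma \ref{chains}, the paths $p_1\cdots p_{2k}c$ and $q_{2k}\cdots q_1$ are linked. Both end with $c$, so by Proposition \ref{predecessor} one is a terminal subpath of the other. Let $\gamma$ be the longer one.

Number the positions along the path $\gamma w$ by consecutive integers, so that a vertex visited several times receives several numbers. Let $[i,j]$ denote the subpath from position $i$ to position $j$.
There are positions $x_0<x_1<\cdots<x_{2k+1}$ and $y_{2k}<\cdots<y_1<y_0$ such that
\[p_i=[x_{i-1},x_i],\qquad q_i=[y_i,y_{i-1}],\qquad x_1=x_0+1,\qquad y_0=x_{2k}+1.\]
For a position $i$, let $f(i)$ be the least position $j>i$ with $[i,j]=0$, and put $f(i):=\infty$ if there is none.
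The function $f$ is non-decreasing, because a path containing a zero path is zero.
The equalities $p_{i+2}=r(p_{i+1})$ and the minimal relations $q_{2j+2}q_{2j+1}$ give
\begin{equation}\label{f}
f(x_i)=x_{i+2}\quad(0\le i\le2k-1),\qquad f(y_{2j+2})=y_{2j}\quad(0\le j\le k-1).
\end{equation}

(iv) We show that $w$ is trivial. Suppose not. We claim that then
\begin{equation}\label{interlace}
x_{2k-2j}<y_{2j}<x_{2k-2j+1}\quad\text{for }0\le j\le k.
\end{equation}
For $j=0$ this says that $p_m$ has length at least two. If it holds for some $j<k$, then \eqref{f} rewrites it as
\[f(x_{2k-2j-2})<f(y_{2j+2})<f(x_{2k-2j-1}).\]
Since $f$ is non-decreasing, we obtain \eqref{interlace} for $j+1$. This proves the claim.
For $j=k$ it reads $x_0<y_{2k}<x_0+1$, which is impossible.

(v) Thus $p_m=c$ and $w=e_v$. By Lemma \ref{H}(2) we have $e_v\in N(c)$, that is, $R(c)=\emptyset$.
So $\Omega^{m-1}(aA)\simeq cA$ is a non-zero projective module, and $\pdim aA=m-1$.
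Finally, $H(p_m)=Ae_v/Ac=T_v$ is simple.
\end{proof}

\begin{corollary}\label{Bass numbers}
Let $m\ge3$ be odd, $A$ an $m$-Gorenstein monomial algebra, and $v$ a vertex.
\begin{enumerate}[\rm(1)]
\item The module $\Ext^m_A(S_v,A)$ is semisimple. Its length, which is the multiplicity of $I_v$ in $I^m$, equals the number of arrows $a$ starting at $v$ with $\pdim aA=m-1$.
\item If $\gr S_v=m$, then $S_v$ is $m$-regular.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) A non-zero module $X$ of finite projective dimension $d$ satisfies $\Ext^d_A(X,A)\ne0$. So the claim follows from \eqref{sum over arrows} and Theorem \ref{odd degree}.

(2) By Lemma \ref{grade two}(1), exactly one arrow $a$ starts at $v$, so $\Omega S_v=aA$. Since $\Ext^m_A(S_v,A)\ne0$, part (1) shows that this module is simple and that $\pdim S_v=m$.
\end{proof}

\subsection{Degree one}

\begin{proposition}\label{degree one}
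Let $A$ be a $2$-Gorenstein monomial algebra and $v$ a vertex.
\begin{enumerate}[\rm(1)]
\item If exactly one arrow starts at $v$ and $\Ext^1_A(S_v,A)\ne0$, then $\Ext^1_A(S_v,A)$ is simple and $\pdim S_v=1$.
\item If at least two arrows start at $v$, then $S_v$ is not $1$-regular.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Let $a$ be the arrow and $u:=t(a)$. By \eqref{Ext1} we have $\Ext^1_A(S_v,A)\simeq H(a)$.
Lemma \ref{H}(2) gives $e_u\in N(a)$, so $R(a)=\emptyset$. Hence $\pdim S_v=1$ and $H(a)=Ae_u/Aa$.

It remains to show that no other arrow $a'$ ends at $u$. Suppose that there is one, and take a path $w$ starting at $u$ of maximal length with $a'w\ne0$.
Then $a'wA\simeq S_{t(w)}$, so $\gr S_{t(w)}=0$.
On the other hand, $aw\ne0$ because $R(a)=\emptyset$. By the dual of Lemma \ref{two branches}, $S_{t(w)}$ is a composition factor of $\Ext^1_{A^{\op}}(T_u,A)$. This contradicts Lemma \ref{factors} for $A^{\op}$.

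(2) Suppose that $\pdim S_v=1$. Then $N(a)=Ae_{t(a)}$ for each arrow $a$ starting at $v$.
By \eqref{Ext1}, the module $\Ext^1_A(S_v,A)$ is the quotient of $\bigoplus_aAe_{t(a)}$ by a submodule of its radical. Its top therefore has length at least two.
\end{proof}

\subsection{The main results}
We can now prove the two theorems stated in the introduction.

\begin{theorem}\label{Nakayama}
Let $A$ be an Auslander-Gorenstein Nakayama algebra and $m\ge1$ an odd integer.
\begin{enumerate}[\rm(1)]
\item For a simple module $S$, the module $\Ext^m_A(S,A)$ is simple if $\pdim S=m$, and is zero otherwise.
\item $I^m\simeq\bigoplus_{\pdim S_v=m}I_v$.
\item Every simple module of grade $m$ is $m$-regular.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Let $S=S_v$. If no arrow starts at $v$, then $S$ is projective and the claim is clear. Otherwise exactly one arrow starts at $v$.
If $\pdim S=m$, then $\Ext^m_A(S,A)\ne0$.
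Conversely, if $\Ext^m_A(S,A)\ne0$, then it is simple and $\pdim S=m$. This follows from Proposition \ref{degree one}(1) for $m=1$ and from Corollary \ref{Bass numbers}(1) for $m\ge3$.

Parts (2) and (3) follow from (1), since the multiplicity of $I_v$ in $I^m$ is $\dim_K\Ext^m_A(S_v,A)$.
\end{proof}

\begin{theorem}\label{monomial}
Let $A$ be an Auslander-Gorenstein monomial algebra, and suppose that $g:=\gr S_v$ is odd.
\begin{enumerate}[\rm(1)]
\item If $g\ge3$, then $S_v$ is $g$-regular.
\item If $g=1$, then $S_v$ is $1$-regular if and only if exactly one arrow starts at $v$.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (1) is Corollary \ref{Bass numbers}(2). In (2), the module $S_v$ is not projective, so at least one arrow starts at $v$, and we apply Proposition \ref{degree one}.
\end{proof}

\section{Dominant Auslander-Gorenstein algebras and examples}\label{section: examples}

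Let $A$ be any finite dimensional algebra of finite injective dimension on both sides.
Following \cite{CIM}, one calls $A$ \emph{dominant Auslander-Gorenstein} if $\idim P\le\domdim P$ for each indecomposable projective module $P$.
Here $\domdim P$ is the first degree in which the minimal injective coresolution of $P$ has a non-projective term.
It is shown in \cite[Section 2.2]{CIM} that this is equivalent to the following condition: for each simple module $S$ with non-projective injective envelope, there is $g\ge1$ such that $\Ext^g_A(S,A)$ is simple and $\Ext^i_A(S,A)=0$ for all $i\ne g$.

\begin{corollary}
Let $A$ be an Auslander-Gorenstein Nakayama algebra with no simple module of positive even grade. Then $A$ is dominant Auslander-Gorenstein.
\end{corollary}

\begin{proof}
Let $S$ be a simple module with non-projective injective envelope. Since $I^0$ is projective, we have $\gr S\ge1$.
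Moreover $\gr S$ is finite, as $A$ has finite injective dimension on both sides.
So $\gr S$ is odd, and $S$ is regular by Theorem \ref{Nakayama}(3). Hence the above condition holds.
\end{proof}

We finish with four examples marking the limits of our results. The first shows that there is no analogue for even grade.

\begin{example}\label{even}
Let $B$ be the Nakayama algebra with quiver
\begin{equation}\label{A5}
\begin{tikzcd}
1\ar[r,"a_1"]&2\ar[r,"a_2"]&3\ar[r,"a_3"]&4\ar[r,"a_4"]&5
\end{tikzcd}
\end{equation}
and relations $a_1a_2a_3$ and $a_2a_3a_4$. Then $P_1=I_3$, $P_2=I_4$ and $P_3=I_5$, and the remaining minimal injective coresolutions are
\[0\to P_4\to I_5\to I_3\to I_2\to0,\qquad0\to P_5\to I_5\to I_4\to I_2\to I_1\to0.\]
Since $\pdim I_2=2$ and $\pdim I_1=3$, the algebra $B$ is Auslander-Gorenstein.
The module $S_1$ is $3$-regular. The module $S_2$ has grade $2$, but $\dim_K\Ext^2_B(S_2,B)=2$.
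\end{example}

The Auslander condition cannot be dropped, even for perfect simple modules.

\begin{example}
Let $A$ be given by the quiver \eqref{A5} with relations $a_1a_2$ and $a_2a_3a_4$. The minimal projective resolution of $S_1$ is
\[0\to P_5\xrightarrow{\ a_3a_4\cdot\ }P_3\xrightarrow{\ a_2\cdot\ }P_2\xrightarrow{\ a_1\cdot\ }P_1\to S_1\to0.\]
Applying $\Hom_A(-,A)$, we find that $\gr S_1=3$, and that $\Ext^3_A(S_1,A)=Ae_5/Aa_3a_4$ has dimension two.
\end{example}

The exceptional case in Theorem \ref{monomial}(2) does occur.

\begin{example}\label{gentle}
Let $A$ be the gentle algebra with quiver
\[\begin{tikzcd}[row sep=tiny]
1\ar[dr,"a_1"]&&4\\
&3\ar[ur,"b_1"]\ar[dr,"b_2"']&\\
2\ar[ur,"a_2"']&&5
\end{tikzcd}\]
and relations $a_1b_2$ and $a_2b_1$. Then $P_1=I_4$ and $P_2=I_5$, and we have minimal injective coresolutions
\begin{gather*}
0\to P_3\to I_4\oplus I_5\to I_3\to0,\\
0\to P_4\to I_4\to I_3\to I_2\to0,\qquad0\to P_5\to I_5\to I_3\to I_1\to0.
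\end{gather*}
Since $\pdim I_3=1$ and $\pdim I_1=\pdim I_2=2$, the algebra $A$ is Auslander-Gorenstein. The module $S_3$ has grade $1$, and $\dim_K\Ext^1_A(S_3,A)=3$.
\end{example}

Finally, Theorem \ref{monomial}(1) does not extend to all Auslander-Gorenstein algebras.

\begin{example}
Let $B$ be as in Example \ref{even}, let $C$ be the path algebra of the quiver $1\to2$, and put $\Lambda:=B\otimes_KC$.
The tensor product of the minimal injective coresolutions of $B$ and $C$ shows that $\Lambda$ is Auslander-Gorenstein.
The simple injective $C$-module $S'$ is $1$-regular.
By the K\"unneth formula, the simple $\Lambda$-module $S:=S_2\otimes_KS'$ has grade $3$, and $\dim_K\Ext^3_\Lambda(S,\Lambda)=2$.
All simple $\Lambda^{\op}$-modules are one-dimensional, so $S$ is not $3$-regular.
\end{example}

\end{document}
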